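\documentclass{llncs}

\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Ruling Out W[1]-hardness for Graphs of Bounded Vertex Cover, and a
Conditional Separation of M[1] from W[1]}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}

The usual way to show that an algorithmic meta-theorem cannot be extended is to
exhibit a W[1]-hard problem. For the parameters vertex cover and neighborhood
diversity, the known hardness proofs need input beyond the graph, such as lists
or weights. The difficulty is that the graph itself has a very short
description. The same difficulty lies behind a basic open question of
parameterized complexity: is M[1] equal to W[1], so that the exponential time
hypothesis (ETH) follows from FPT$\neq$W[1] by a reduction?

We prove that M[1]$\neq$W[1] unless the nondeterministic ETH fails. Under the
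same assumption no graph problem at all is W[1]-hard when parameterized by
vertex cover or neighborhood diversity, and in particular no model checking
problem for any logic. Both results extend to disjunctive reductions, assuming
the ETH for Arthur--Merlin proofs. For M[1], and for graph problems in NP, they
extend to all randomized non-adaptive Turing reductions, assuming that the
absence of cliques in random graphs is hard to certify. For graph problems in
XP we also exclude fully adaptive reductions, unless exhaustive search for
Max-$d$-SAT can be beaten exponentially for every $d$.

\end{abstract}

\section{Introduction}

An algorithmic meta-theorem solves a whole family of problems at once, and its
limits are normally marked by hardness results. Courcelle's theorem
\cite{Courcelle} handles MSO$_2$ logic on graphs of bounded treewidth. Its
extension to cliquewidth \cite{CMR} handles only MSO$_1$, and this loss is
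explained by the W[1]-hardness of problems such as Hamiltonian cycle
\cite{FGLS}. For first-order logic, algorithms and parameterized hardness now
match on all hereditary graph classes \cite{DMT}.

Lampis \cite{Lampis09} studied meta-theorems for a much more restrictive
parameter, vertex cover, and introduced its generalization to neighborhood
diversity. He asked whether MSO$_2$ is tractable for neighborhood diversity,
and whether still larger logics are tractable for vertex cover. As a first
test he examined three problems that are W[1]-hard for cliquewidth, and none of
them gave hardness. Many further tractability results have followed
\cite{GO,KKMT,GimaOtachi}. The hardness results, however, have an unusual
shape. The W[1]-hardness proofs that we know for vertex cover store most of
their information outside the graph, for example in lists of colors \cite{FGK}
or in a separate constraint for each vertex \cite{KKMT}. MSO$_2$ did turn out
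to be intractable for neighborhood diversity, but the proof assumes E$\neq$NE
and gives no W[1]-hardness \cite{CMR,Lampis14}.

There is a simple reason why reductions are hard to find here. An $n$-vertex
graph with a vertex cover of size $k$ is determined, up to isomorphism, by
$f(k)\log n$ bits. A W[1]-hardness proof would have to fit an arbitrary
instance of Clique into that space. This alone is no contradiction, since the
answer is a single bit. Cesati and Fellows \cite{CF} proved a parameterized
version of Mahaney's theorem \cite{Mahaney}, but it concerns problems with
$f(k)n^{O(1)}$ yes-instances, whereas here there can be $n^{f(k)}$ of them.

The same issue arises at the foundations of the field. Parameterized lower
bounds mostly rest on FPT$\neq$W[1] or on the ETH \cite{IPZ}. The ETH implies
FPT$\neq$W[1], and the converse is unknown. The class M[1]
\cite{CJ,DEFPR,FG} turns this into a question about reductions. It is built on
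satisfiability with $k\log n$ variables, it satisfies
FPT$\,\subseteq\,$M[1]$\,\subseteq\,$W[1], and it equals FPT exactly when the
ETH fails. Whether M[1]$\,=\,$W[1] has been asked since the class was
introduced (see \cite[Chapter 16]{FG}). Once again we are asking if Clique
reduces to a problem whose instances have polylogarithmic descriptions. We call
such problems \emph{succinct}.

In this paper we give negative answers to both questions, under assumptions
stated in Section~\ref{sec:prelim}. Our results are the following.

\begin{itemize}

\item Under the nondeterministic ETH, no succinct problem is W[1]-hard. Hence
FPT$\,\neq\,$M[1]$\,\neq\,$W[1], and no graph problem is W[1]-hard for vertex
cover, neighborhood diversity or vertex integrity.

\item Under the ETH for Arthur--Merlin proofs, this remains true for
disjunctive Turing reductions. These are the reductions produced by branching,
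by color coding and by the sparsification lemma.

\item If the absence of $k$-cliques in random graphs has no certificates of
fixed polynomial size, then no succinct problem in para-NP is W[1]-hard under
randomized non-adaptive Turing reductions. So no such reduction derives the ETH
from FPT$\neq$W[1].

\item If Max-$d$-SAT on $v$ variables needs time $2^{v-o(v)}$ for some $d$,
then no graph problem in XP is W[1]-hard for the three parameters above, even
under adaptive Turing reductions. For W[2]-hardness the strong ETH suffices.

\end{itemize}

In particular, 3-SAT with $k\log n$ variables is a natural problem in W[1] that
is, conditionally, neither FPT nor W[1]-hard. Such intermediate problems are
usually obtained by diagonalization, as in \cite{CTW}. One case remains open:
for fully adaptive reductions to M[1] we derive a faster algorithm for
Max-$d$-SAT, but not one that contradicts a standard hypothesis.

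The closest earlier work is on instance compression and kernelization
\cite{HN,BDFH,FS,Drucker}. The covering argument of Fortnow and Santhanam
\cite{FS} can be adapted to give our first result under a stronger, non-uniform
assumption. Disjunctive reductions are treated in \cite{DNS} for problems that
can express long conjunctions of their own instances, which Clique is not known
to do. Our main difficulty is that a Turing reduction may ask far more queries
than its input has bits, so that it compresses nothing. We use the fact that
the number of queries is $f(k)n^c$ with $c$ fixed, while an instance has $n^k$
places where a solution could be, and we show that one short query carries
information about very few of these places.

We combine this with several known ideas: the pruning of self-reduction trees
of Berman and Fortune \cite{Berman,Fortune}, the collisions of a compression
map used by Harnik and Naor \cite{HN}, isolation \cite{VV}, and the counting of
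yes-answers of Feigenbaum and Fortnow \cite{FF}. Statistical properties of
query distributions are also verified interactively in \cite{BT,Drucker}.
Nondeterministic hypotheses were used to rule out fine-grained reductions by
Carmosino et al.\ \cite{CGIMPS}.

\section{Definitions and Preliminaries} \label{sec:prelim}

\subsection{Reductions and Complexity Assumptions}

We follow the terminology of \cite{FG}. Logarithms are binary,
$[n]=\{1,\ldots,n\}$, and $f,g$ denote computable non-decreasing functions. For
an instance of size $N$ with parameter $k$, FPT time means $f(k)N^{O(1)}$ and
XP time means $f(k)N^{f(k)}$. A problem is in para-NP if it is accepted in
nondeterministic FPT time. This includes all parameterizations of NP problems.

A \emph{Turing reduction} is an FPT algorithm with an oracle, in which the
parameter of every query is bounded by a computable function of the input
parameter. It is \emph{non-adaptive} if it writes all its queries before seeing
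any answer. It is \emph{disjunctive} if in addition it accepts exactly when
some answer is yes. A \emph{many-one} reduction is a disjunctive reduction with
one query. Hardness refers to many-one reductions unless we say otherwise.

An \emph{Arthur--Merlin (AM) protocol} has two messages. Arthur sends random
bits, Merlin replies, and Arthur decides deterministically, with error
probability at most $1/3$.

For $k\ge3$ put $b=\lceil 4\log n/(k-1)\rceil$, and let $G_{n,k}$ be the random
graph on $[n]$ with edge probability $2^{-b}$. By the union bound,
\begin{equation} \label{eq:rare}
\Pr[G_{n,k}\mbox{ has a $k$-clique}]\le n^k2^{-bk(k-1)/2}\le n^{-k}.
\end{equation}
A \emph{$k$-refuter} is a nondeterministic circuit that takes a graph on $[n]$
as input and accepts no graph with a $k$-clique. Each of the next four sections
uses one of the following assumptions.

\begin{itemize}

\item \textbf{NETH} \cite{CGIMPS}. For some $\delta>0$, the unsatisfiable 3-CNF
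formulas on $v$ variables cannot be recognized in nondeterministic time
$O(2^{\delta v})$.

\item \textbf{AMETH}. The same holds for AM protocols. This follows from the
version of NETH for nondeterministic circuits. It is consistent with the
protocol of Williams \cite{Williams}, which takes time about $2^{v/2}$.

\item \textbf{Random clique hypothesis}. There is no constant $a$ such that,
for every fixed $k$, some $k$-refuters of size $O(n^a)$ accept $G_{n,k}$ with
probability $1-o(1)$. Lower bounds of this kind are known for particular proof
systems \cite{ABRLNR,RPR}.

\item \textbf{Max-SAT hypothesis}. For some $d$, there is no $\delta>0$ such
that Max-$d$-SAT on $v$ variables can be solved in time $O(2^{(1-\delta)v})$.
This is commonly assumed already for $d=3$, see \cite{LVW}.

\end{itemize}

It will be convenient to replace Clique by constraint satisfaction. An instance
of CSP has $K$ variables, each with a domain contained in $[n]$, and
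constraints of arity at most four. These are given as tables, at most one for
each set of variables. The parameter is $K$. Clique is a special case.
Conversely, take a vertex for each set of at most four variables and each
assignment to it that violates no constraint, and join two vertices if their
sets differ and their assignments agree. Solutions then correspond to cliques
with one vertex for each set. So CSP is W[1]-complete, and the same holds for
any larger fixed arity.

\begin{lemma} \label{lem:transfer}

If the unsatisfiable instances of CSP are recognized in nondeterministic FPT
time, then NETH fails. If they have an AM protocol running in FPT time, then
AMETH fails.

\end{lemma}

\begin{proof}

Let the running time be $f(K)n^a$. Split the $v$ variables of a 3-CNF formula
into $K$ groups, and view each group as one variable with at most
$n=2^{\lceil v/K\rceil}$ values. Every clause involves at most three groups, so
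we obtain an instance of CSP. The total time is $2^{O(av/K)}$ for fixed $K$,
and $K$ can be as large as we like. \qed

\end{proof}

\subsection{Bounded Vertex Cover and Succinct Problems}

\begin{definition}

A \emph{sketch} for a parameterized problem is a map from instances to binary
strings, computable in FPT time, such that instances with the same image have
the same answer. The problem is \emph{succinct} if it has sketches of length at
most $(f(k)\log N)^{f(k)}$, and \emph{log-succinct} if it has sketches of
length at most $f(k)\log N$.

\end{definition}

Two vertices $u,v$ have the same \emph{type} if
$N(u)\setminus\{v\}=N(v)\setminus\{u\}$, and the neighborhood diversity of a
graph is its number of types. Each type induces a clique or an independent set,
and two types are joined by all possible edges or by none. Vertex cover $k$
implies neighborhood diversity at most $2^k+k$ \cite{Lampis09}. A graph $G$ has
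vertex integrity at most $k$ if for some set $Z$ of at most $k$ vertices every
component of $G-Z$ has at most $k-|Z|$ vertices. Such a set can be found in FPT
time \cite{DDH}.

\begin{definition}

An instance of a \emph{graph problem} with parameter $k$ consists of a graph
$G$ with at most $k$ color classes, a string $\phi$ of length at most $k$, and
at most $k$ integers between $0$ and $|V(G)|^k$. The answer must be invariant
under isomorphisms of the colored graph. The problem is \emph{parameterized by}
a width measure if we also require that $G$ has width at most $k$.

\end{definition}

This covers model checking for any logic, with $\phi$ as the formula, and the
decision versions of unweighted optimization problems.

\begin{lemma} \label{lem:graphs}

Every graph problem parameterized by vertex cover, neighborhood diversity or
vertex integrity is log-succinct.

\end{lemma}

\begin{proof}

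Inputs that violate the bounds can be detected in FPT time and receive a
reserved sketch. For the others we record $k$, $\phi$, the integers, and the
following description of $G$ up to isomorphism.

For the first two parameters, split the types according to the colors. For each
of the at most $f(k)$ resulting classes, record its size, its colors, whether
it is a clique, and which classes it is joined to. For vertex integrity, find
$Z$, number its vertices and record $G[Z]$. There are at most $f(k)$
possibilities, up to isomorphism, for a colored component of $G-Z$ together
with its edges to $Z$. Record how often each occurs. \qed

\end{proof}

In Log-$d$-SAT we are given $n$ in unary, the parameter $k$, and a $d$-CNF
formula with at most $k\log n$ variables, and we ask if the formula is
satisfiable. M[1] consists of the problems with a many-one reduction to
Log-$d$-SAT for some $d$ \cite{FG}. Some authors use Turing reductions instead,
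which is one reason to study them below.

\begin{lemma} \label{lem:mini}

Every problem in M[1] is succinct and belongs to para-NP.

\end{lemma}

\begin{proof}

For Log-$d$-SAT, number the variables consecutively and record which of the at
most $(2k\log n+1)^d$ possible clauses occur. This problem is in NP. Both
properties pass to any problem that has a many-one reduction to it. \qed

\end{proof}

More generally, a problem with a polynomial kernel for a parameter $s$ is
succinct for the parameter $\lceil s/\log N\rceil$. An example is the problem
of deciding if an $n$-vertex graph has a vertex cover of size $k\log n$.

We use the following notation throughout. Given a reduction from CSP to a
succinct problem, we can choose an integer $c\ge4$ and a function $g$ such that,
on instances with $K$ variables over $[n]$, the numbers
\[
Q=g(K)\,n^c \qquad\mbox{and}\qquad \ell=\lceil g(K)\log n\rceil^{g(K)}
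\]
have these properties. The reduction, including the computation of the sketches
of its queries, takes time at most $Q$. All these sketches have exactly $\ell$
bits, after injective padding. The essential point is that $c$ does not depend
on $K$. We may assume that $n$ exceeds any given computable function of $K$,
since smaller instances can be solved by exhaustive search.

\section{Many-one Reductions} \label{sec:manyone}

We start with the simplest case, which introduces the pruning procedure. Fix an
instance $I$ of CSP. A \emph{$j$-prefix} is a tuple in $[n]^j$, viewed as an
assignment to the first $j$ variables. It is \emph{live} if it extends to a
solution.

The procedure has a threshold $M$ and keeps a list, which initially holds the
empty prefix. In round $j=1,\ldots,K$ it replaces every member of the list by
its $n$ extensions to a $j$-prefix. It then deletes members one at a time until
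at most $M$ remain. For each deletion it must guess and check a justification.
At the end it accepts if no member of the list is a solution. There are at most
$KnM$ deletions in total.

\begin{theorem} \label{thm:manyone}

If a succinct problem is W[1]-hard, then the unsatisfiable instances of CSP are
recognized in nondeterministic FPT time, and NETH fails.

\end{theorem}

\begin{proof}

Take $\ell$ for instances with $K+1$ variables, and assume $n>\ell$. For a set
$A$ of at most $\ell+1$ many $j$-prefixes, form an instance $I_A$ from $I$ by
adding one variable that selects a member of $A$. Binary constraints force the
first $j$ variables to agree with the selected member. Then $I_A$ is
satisfiable if and only if $A$ contains a live prefix. Let $\sigma(A)$ be the
sketch of the image of $I_A$ under the reduction.

Run the procedure with $M=\ell$. A justification for deleting $z$ is a pair of
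subsets $A,B$ of the current list, of size at most $\ell+1$, such that
$z\in A\setminus B$ and $\sigma(A)=\sigma(B)$. It can be checked in FPT time.

Any $\ell+1$ members of the list have $2^{\ell+1}$ subsets, and there are only
$2^\ell$ sketches. Hence some deletion can be justified whenever the list is
too long, and unsatisfiable instances are accepted.

Suppose that a deleted prefix $z$ is live. Then $I_A$ is satisfiable, and so is
$I_B$, because the sketches agree. Thus $B$ contains a live prefix, which stays
on the list. If $I$ is satisfiable, the list therefore always contains a live
prefix, and every computation rejects. Lemma~\ref{lem:transfer} completes the
proof. \qed

\end{proof}

\begin{corollary}

Under NETH we have FPT$\,\neq\,$M[1]$\,\neq\,$W[1], and Log-3-SAT is neither
FPT nor W[1]-hard.

\end{corollary}

\begin{proof}

NETH implies the ETH, under which Log-3-SAT is not FPT \cite{FG}. The rest
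follows from Lemma~\ref{lem:mini} and Theorem~\ref{thm:manyone}. \qed

\end{proof}

This separates the two classes, but it leaves an obvious way around. The proof
exploits the fact that one short query must handle a disjunction of many cases.
A Turing reduction could simply spend a query on each case. We deal with this
next.

\section{Disjunctive Reductions} \label{sec:disj}

Listing more cases explicitly does not help, because the number of queries
grows faster than the size of the instance. Instead we restrict the domains of
the variables. This affects very many prefixes without making the instance any
larger.

Fix a disjunctive reduction from CSP to a succinct problem, an instance $I$,
and $j\in[K]$. A \emph{box} is a tuple $B=(B_1,\ldots,B_j)$ of subsets of
$[n]$. For a $j$-prefix $z$ we write $z\in B$ if $z_i\in B_i$ for all $i$. Let
$I_B$ be obtained from $I$ by intersecting the domain of the $i$-th variable
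with $B_i$, for each $i\le j$. Let $\Sigma(B)$ be the set of sketches of the
queries asked on $I_B$, so that $|\Sigma(B)|\le Q$.

\begin{definition}

An \emph{alibi} for a $j$-prefix $z$ consists of a box $B$ with $z\in B$ and,
for every $\sigma\in\Sigma(B)$, a box $B^\sigma$ with $z\notin B^\sigma$ and
$\sigma\in\Sigma(B^\sigma)$.

\end{definition}

An alibi can be checked in FPT time, by running the reduction at most $Q+1$
times.

\begin{lemma} \label{lem:sound}

If $I$ has exactly one solution, then the $j$-prefix $z$ of that solution has
no alibi.

\end{lemma}

\begin{proof}

Suppose it has one. Since $z\in B$, the instance $I_B$ is satisfiable, so some
$\sigma\in\Sigma(B)$ is the sketch of a yes-instance. Then one of the queries
asked on $I_{B^\sigma}$ is a yes-instance too, and $I_{B^\sigma}$ is
satisfiable. But $B^\sigma$ excludes the only solution. \qed

\end{proof}

\begin{lemma} \label{lem:alibi}

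Put $u=\ell+K+1$ and $M=2^{K+1}Qu^K$. Every set $Y$ of more than $M$ many
$j$-prefixes has a member with an alibi.

\end{lemma}

\begin{proof}

Choose a random box $B$ by placing each element of $[n]$ in each $B_i$
independently with probability $1/2$. Call a sketch $\sigma$ \emph{common} if
$\Pr[\sigma\in\Sigma(B)]\ge2^{-u}$, and call a box \emph{good} if all its
sketches are common. The probability that $B$ is not good is at most
$2^{\ell-u}=2^{-K-1}$. So for each $z\in Y$,
\[
\Pr[z\in B\mbox{ and $B$ is good}]\ge2^{-j}-2^{-K-1}\ge2^{-K-1}.
\]
By averaging, some good box $B^*$ contains more than $Qu^K$ members of $Y$.

For a common sketch $\sigma$, let $C_i(\sigma)$ be the intersection of the sets
$B'_i$ over all boxes $B'$ with $\sigma\in\Sigma(B')$. The event
$\sigma\in\Sigma(B)$ forces $C_i(\sigma)\subseteq B_i$ for all $i$, and
therefore
\[
2^{-u}\le\Pr[\sigma\in\Sigma(B)]\le2^{-|C_1(\sigma)|-\cdots-|C_j(\sigma)|}.
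\]
Hence $C(\sigma)=C_1(\sigma)\times\cdots\times C_j(\sigma)$ has at most $u^K$
elements.

It follows that some $z\in Y$ lies in $B^*$ and outside $C(\sigma)$ for all
$\sigma\in\Sigma(B^*)$. For each such $\sigma$ there is an $i$ with
$z_i\notin C_i(\sigma)$, and thus a box $B^\sigma$ that produces $\sigma$ and
does not contain $z$. Together with $B^*$ these boxes form an alibi. \qed

\end{proof}

\begin{theorem} \label{thm:disj}

If a succinct problem is W[1]-hard under disjunctive reductions, then the
unsatisfiable instances of CSP have an AM protocol running in FPT time, and
AMETH fails.

\end{theorem}

\begin{proof}

Run the procedure of Section~\ref{sec:manyone} with the threshold $M$ of
Lemma~\ref{lem:alibi} and with alibis as justifications. For large $n$ we have
$M\le n^{c+1}$, so this takes nondeterministic FPT time. By
Lemma~\ref{lem:alibi} the procedure accepts every unsatisfiable instance. By
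Lemma~\ref{lem:sound} it rejects every instance with exactly one solution.

It remains to isolate a solution, in the manner of \cite{VV}. Put
$L=\lceil\log n\rceil+1$. For each variable in turn, Arthur picks $m\in[L]$ at
random and keeps each value in its domain independently with probability
$2^{-m}$. Suppose that some solutions have survived so far, and let $S$ be the
set of values that they give to the current variable. With probability $1/L$ we
have $m=\lceil\log|S|\rceil+1$, so that $1/4<|S|2^{-m}\le1/2$. In that case
exactly one value of $S$ is kept with probability
\[
|S|2^{-m}(1-2^{-m})^{|S|-1}\ge\frac14\cdot\frac12 .
\]
So a satisfiable instance ends up with exactly one solution with probability at
least $(8L)^{-K}$.

Arthur generates $2(8L)^K$ such instances independently, and Merlin must send
an accepting computation of the procedure for each of them. This takes FPT
time. If $I$ is unsatisfiable, Merlin always succeeds. Otherwise he succeeds
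with probability at most $e^{-2}$. Now apply Lemma~\ref{lem:transfer}. \qed

\end{proof}

\begin{corollary}

Under AMETH, Clique has no disjunctive reduction to any problem in M[1].

\end{corollary}

\section{Non-adaptive Reductions} \label{sec:tt}

A general non-adaptive reduction can combine its answers in any way, so a
single answer no longer tells us anything. We will therefore have Merlin supply
all the answers. He can prove the positive ones. To stop him from concealing
some, Arthur needs to know the expected fraction of positive answers with an
error well below $1/Q$. We arrange this by splitting the input into random
shares and hiding them in tables, so that the distribution of a query hardly
depends on the input.

Let $\Gamma$ be a finite abelian group, and let $r,t\ge1$. A \emph{table
system} is a tuple $T=(T_1,\ldots,T_r)$ of functions from $[t]$ to $\Gamma$.
For $a\in[t]^r$ put
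\[
S_a(T)=T_1(a_1)+\cdots+T_r(a_r).
\]
Let $D$ be the uniform distribution on table systems. For $x\in\Gamma$, let
$D_x$ be the distribution obtained by choosing $a$ uniformly, and then $T$
uniformly subject to $S_a(T)=x$. We write $\Delta$ for total variation
distance.

The next lemma is akin to estimates in the bounded storage model \cite{DM} and
for XOR random access codes \cite{BRW}. What matters for us is that the bound
can be made smaller than any fixed inverse power of $t$, while the number of
table entries is only $rt$.

\begin{lemma} \label{lem:leak}

Let $F$ map table systems to $\{0,1\}^\ell$, where $\ell\ge2$. For uniformly
random $x\in\Gamma$,
\[
\E_x\,\Delta\big(F(D_x),F(D)\big)\le2\,(4\ell/t)^{r/2}.
\]

\end{lemma}

\begin{proof}

For each $x$ choose $U_x\subseteq\{0,1\}^\ell$ such that the distance equals
$\Pr_{D_x}[F\in U_x]-\Pr_D[F\in U_x]$. For $\sigma\in\{0,1\}^\ell$ define
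\[
h_\sigma(x)=\mathbf{1}[\sigma\in U_x]-\Pr_{x'\in\Gamma}[\sigma\in U_{x'}],
\qquad
Z_\sigma(T)=t^{-r}\sum_{a\in[t]^r}h_\sigma(S_a(T)).
\]
Then $|h_\sigma|\le1$, and $h_\sigma$ has mean zero on $\Gamma$. Choosing $x$
uniformly and $T$ from $D_x$ is the same as choosing $T$ and $a$ uniformly and
setting $x=S_a(T)$. So the quantity we want to bound equals
$\E_{T\sim D}\,Z_{F(T)}(T)$, which is at most $\E\max_\sigma|Z_\sigma|$.

We use a standard moment inequality. If $\xi_1,\ldots,\xi_t$ are independent
with mean zero and $p\ge2$, then symmetrization and Khintchine's inequality
give $\E|\sum_i\xi_i|^p\le(4p)^{p/2}\,\E(\sum_i\xi_i^2)^{p/2}$. By taking
expectations, this also holds if the $\xi_i$ are independent with mean zero
only after conditioning on other variables. The triangle inequality in
$L^{p/2}$ then yields
\begin{equation} \label{eq:moment}
\Big\|\sum_i\xi_i\Big\|_p^2\le4p\sum_i\|\xi_i\|_p^2 .
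\end{equation}

Fix $\sigma$. For $w\in[t]^j$, let $X_w$ be the sum of $h_\sigma(S_a(T))$ over
all $a$ that begin with $w$. If $j<r$, then $X_w=\sum_{i\in[t]}X_{wi}$.
Condition on all tables except $T_{j+1}$. Now $X_{wi}$ depends only on
$T_{j+1}(i)$, so these $t$ variables are independent. They have mean zero,
because each $S_a(T)$ is still uniform. Thus (\ref{eq:moment}) applies. Using
it $r$ times, together with $|X_a|\le1$ for $a\in[t]^r$, we get
$\|t^rZ_\sigma\|_p^2\le(4pt)^r$. That is, $\|Z_\sigma\|_p\le(4p/t)^{r/2}$.
Finally, with $p=\ell$,
\[
\E\max_\sigma|Z_\sigma|\le\Big(\sum_\sigma\E|Z_\sigma|^\ell\Big)^{1/\ell}
\le2\,(4\ell/t)^{r/2}.
\]
\qed

\end{proof}

The lemma covers most inputs $x$, but a refuter must be sound on all of them.
So Arthur will ask Merlin to prove that the two distributions are close. This
is possible because Statistical Difference has statistical zero-knowledge
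proofs \cite{SV}, and such problems have their complements in AM
\cite{Fortnow}.

\begin{lemma}[\cite{Fortnow,SV}] \label{lem:sd}

There is a polynomial-time AM protocol that takes two Boolean circuits, viewed
as samplers of distributions $\mu$ and $\mu'$, and has the following
properties. If $\Delta(\mu,\mu')\le1/3$, then Merlin can make Arthur accept
with probability at least $0.99$. If $\Delta(\mu,\mu')\ge2/3$, then Arthur
accepts with probability at most $0.01$.

\end{lemma}

\begin{theorem} \label{thm:tt}

If a succinct problem in para-NP is W[1]-hard under non-adaptive reductions,
possibly randomized with bounded error, then the random clique hypothesis
fails.

\end{theorem}

\begin{proof}

By repetition we may assume that the reduction errs with probability at most
$1/1000$. Round $Q$ up to a power of two, and add dummy queries so that there
are always exactly $Q$. Put $r=16c$. For $k\le r$, exhaustive search gives
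refuters of size $O(n^r)$. So fix $k>r$, and let $n$ be large. Constants in the
asymptotic notation may depend on $k$.

\smallskip\noindent\emph{The instances.} Let $\Gamma$ be the group of labelings
of the pairs of $[n]$ by $b$-bit strings, under bitwise addition modulo two.
Here $b$ is as in the definition of $G_{n,k}$, so $2^b\le n$. For $x\in\Gamma$
let $G_x$ be the graph formed by the pairs with label zero. If $x$ is uniform,
then $G_x$ is distributed as $G_{n,k}$. Put $t=2^{\lfloor\log n\rfloor}$.

For a table system $T$ we construct an instance $I_T$ that is satisfiable if
and only if $G_{S_a(T)}$ has a $k$-clique for some $a$. It has variables
$a_1,\ldots,a_r\in[t]$ and $v_1,\ldots,v_k\in[n]$, where the $v_i$ are required
to be distinct. For each $i<i'$ and $j\in[r]$ it has a variable $y_{i,i',j}$,
required to equal the label of $\{v_i,v_{i'}\}$ in $T_j(a_j)$. This is a
constraint of arity four. Finally we require $\sum_jy_{i,i',j}=0$ for all
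$i<i'$, using variables for the partial sums and constraints of arity three.

All domains have size at most $n$, and the number of variables depends only on
$k$ and $r$. Hence $Q=\Theta(n^c)$ and $\ell=(\log n)^{O(1)}$. If $G_x$ has a
$k$-clique, then $I_T$ is satisfiable for every $T$ in the support of $D_x$.

\smallskip\noindent\emph{Typical labelings.} Draw $T$ from $D_x$, run the
reduction on $I_T$, and take the sketch of a uniformly chosen query. Call the
resulting distribution $\mu_x$, and define $\mu$ in the same way from $D$.
Since the reduction is non-adaptive, both can be sampled without an oracle. We
apply Lemma~\ref{lem:leak} for each choice of the query index and of the
reduction's coins. By the convexity of $\Delta$,
\[
\E_x\,\Delta(\mu_x,\mu)\le2\,(8\ell/n)^{8c}\le n^{-4c}.
\]
Also, by (\ref{eq:rare}),
\[
\E_x\Pr_{T\sim D_x}[I_T\mbox{ is satisfiable}]
=\Pr_{T\sim D}[I_T\mbox{ is satisfiable}]\le t^rn^{-k}\le1/n.
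\]
Put $\gamma=1/(10Q)$. Call $x$ \emph{typical} if
$\Delta(\mu_x,\mu)\le\gamma^3$ and $I_T$ is satisfiable with probability at
most $1/100$ under $D_x$. As $\gamma^3=\Theta(n^{-3c})$, Markov's inequality
shows that a uniform $x$ is typical with probability $1-o(1)$.

\smallskip\noindent\emph{The protocol.} Let $\pi$ and $\pi_x$ be the
probabilities that $\mu$ and $\mu_x$ give to the sketches of yes-instances, so
that $|\pi_x-\pi|\le\Delta(\mu_x,\mu)$. Put $m=8/\gamma^2$. Arthur receives as
advice the integer $\lceil(\pi-2\gamma)mQ\rceil$, which does not depend on $x$.
On input $x$ he performs two tests in parallel and accepts if both succeed.

\begin{enumerate}

\item He runs the protocol of Lemma~\ref{lem:sd} on the $m$-fold products of
$\mu_x$ and of $\mu$.

\item He draws $m$ independent table systems from $D_x$ and starts the
reduction on each of the instances, with independent coins. Merlin marks some
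of the $mQ$ queries and certifies that each marked query is a yes-instance.
Arthur checks the certificates, and checks that at least $(\pi-2\gamma)mQ$
queries are marked. He then completes the runs, answering yes exactly to the
marked queries, and checks that at least half of the runs reject.

\end{enumerate}

If $\Delta(\mu_x,\mu)\le\gamma^3$, the products in the first test have distance
at most $m\gamma^3\le1/3$. If $\Delta(\mu_x,\mu)>\gamma$, they have distance at
least $1-2e^{-m\gamma^2/2}>2/3$, by Hoeffding's inequality applied to an event
that separates $\mu_x$ from $\mu$. In the second test, the true fraction of
yes-instances among the queries is an average of $m$ independent variables in
$[0,1]$ with mean $\pi_x$. So it lies within $\gamma$ of $\pi_x$, except with
probability at most $2e^{-16}$.

Suppose that $x$ is typical, and let Merlin mark exactly the yes-instances. The
first test fails with probability at most $0.01$. There are too few marks with
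probability at most $2e^{-16}$. Each run accepts with probability at most
$0.011$, so more than half accept with probability at most $0.022$. Thus Arthur
accepts with probability above $2/3$.

Now suppose that $G_x$ has a $k$-clique. If $\Delta(\mu_x,\mu)>\gamma$, the
first test fails with probability at least $0.99$. Otherwise
$\pi_x\le\pi+\gamma$. Then, except with probability $2e^{-16}+0.01$, two things
hold: at most $(\pi+2\gamma)mQ$ queries are yes-instances, and fewer than
$0.1m$ runs would err if given correct answers. If Merlin marks enough queries,
he leaves at most $4\gamma mQ=0.4m$ yes-instances unmarked. So at least $0.6m$
runs receive only correct answers. Every $I_T$ is satisfiable, so more than
half of all runs accept, and Arthur rejects.

\smallskip\noindent\emph{The refuter.} The protocol takes time $O(n^{c'})$,
where $c'$ depends on $c$ and on the exponent of the para-NP verifier, but not
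on $k$. A labeling has at most $n^3$ bits. Repeat the protocol $O(n^3)$ times
in parallel and take the majority, so that the error drops below $2^{-n^3}$. By
the union bound we can then fix Arthur's coins. This gives a nondeterministic
circuit that accepts every typical $x$ and rejects every $x$ for which $G_x$
has a $k$-clique.

On input $G$, the refuter guesses $x$ with $G_x=G$ and runs this circuit. It
accepts $G_{n,k}$ with probability $1-o(1)$, and its size is a polynomial in
$n$ whose degree does not depend on $k$. \qed

\end{proof}

\begin{corollary}

Under the random clique hypothesis, Clique has no randomized non-adaptive
reduction to any problem in M[1].

\end{corollary}

\section{Adaptive Reductions and Neighborhood Diversity} \label{sec:nd}

For graph problems we can go further, because their sketches have logarithmic
length. If we run a reduction on very many small instances, the same sketches
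must keep coming back, and we need to answer each of them only once. This is
the Four Russians idea \cite{ADKF}. Splitting a formula into small blocks is
also used, for a different barrier, in \cite{BGKMS}.

\begin{theorem} \label{thm:adaptive}

Let $P$ be a log-succinct problem in XP. If $P$ is W[1]-hard under Turing
reductions, then the Max-SAT hypothesis fails. If $P$ is W[2]-hard under Turing
reductions, then the strong ETH fails. Without the assumption that $P$ is in
XP, both conclusions hold for algorithms with random access to $O(2^{v/4})$
bits of advice.

\end{theorem}

\begin{proof}

Fix $d\ge3$. CSP with constraints of arity $d+1$ is in W[1], so it reduces to
$P$. Let $c\ge d+1$ be the exponent of this reduction, as in
Section~\ref{sec:prelim}. We are given a set of $O(v^d)$ clauses on $v$
variables, and must decide if at least $s$ of them can be satisfied together.
For a number $\beta$ chosen below, put $n=2^\beta$ and $m=2c\beta$. Declare $m$
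variables \emph{free}, and split them into $2c$ groups of size $\beta$.

For each of the $2^{v-m}$ assignments to the other variables we build a CSP
instance. It has one variable for each group. We assign every clause to a set
of $d$ groups that contains its free variables. For each such set we add a
variable that must equal the number of satisfied clauses assigned to it.
Variables for the partial sums check that these numbers add up to at least $s$.
If $n$ exceeds the number of clauses, all domains have size at most $n$. The
number of variables depends only on $c$ and $d$. So building the instance and
running the reduction takes time $n^cv^{O(1)}=2^{m/2}v^{O(1)}$, apart from
answering the queries.

Every query has size $O(2^{m/2})$ and a bounded parameter. Hence there is a
constant $C\ge1$, independent of $\beta$ and $v$, such that its sketch has at
most $Cm$ bits and the XP algorithm answers it in time $2^{Cm}$. We keep one
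dictionary, shared by all runs, that stores the answer for each sketch seen so
far. We call the XP algorithm only when a sketch is new. The total time is
\[
\big(2^{v-m}\cdot2^{m/2}+2^{2Cm}\big)\,v^{O(1)}.
\]
Choose $\beta=\lfloor v/(8cC)\rfloor$. Then $m=\Omega(v)$ and $2Cm\le v/2$, and
for large $v$ the number $n$ exceeds the number of clauses. The time is
$O(2^{(1-\delta)v})$ for some $\delta>0$.

For the second statement, let $c\ge2$ be the exponent of a reduction from
Dominating Set to $P$, and consider satisfiability of $d$-CNF formulas. After
fixing the variables that are not free, we use the construction of \cite{PW}.
For each group take a clique, with one vertex for each of its $n$ assignments
and one further vertex that has no other neighbors. For each clause that is not
yet satisfied take a vertex, adjacent to the assignments that satisfy it. This
graph has a dominating set of size $2c$ if and only if the partial assignment
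extends to a satisfying one. For every fixed $d$ and large $v$ it has at most
$(2c+1)n$ vertices. So the same calculation applies with $C$ and $\delta$
independent of $d$, which refutes the strong ETH.

If $P$ is not in XP, we take the whole dictionary as advice. It has
$O(2^{Cm})=O(2^{v/4})$ bits. \qed

\end{proof}

Combining Lemma~\ref{lem:graphs} with the four theorems, we obtain a
meta-theorem about hardness proofs.

\begin{corollary} \label{cor:graphs}

Let $P$ be a graph problem parameterized by vertex cover, neighborhood
diversity or vertex integrity. In each row of the following table, if $P$ meets
the condition and the assumption holds, then $P$ is not W[1]-hard under the
stated reductions.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Reductions & Condition on $P$ & Assumption \\
\hline
many-one & none & NETH \\
disjunctive & none & AMETH \\
randomized non-adaptive & in para-NP & random clique hypothesis \\
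adaptive & in XP & Max-SAT hypothesis \\
adaptive & none & Max-SAT hypothesis with advice \\
\hline
\end{tabular}
\end{center}

\end{corollary}

This explains the state of the questions raised in \cite{Lampis09}. Model
checking for MSO$_2$, parameterized by the formula and the neighborhood
diversity, is not in XP unless E$\,=\,$NE \cite{CMR,Lampis14}. By
Corollary~\ref{cor:graphs} it is nevertheless not W[1]-hard unless NETH fails.
Likewise, under NETH no extension of the logic, whether by quantification over
orderings or by anything else, makes model checking W[1]-hard for vertex cover.

The proof of Theorem~\ref{thm:adaptive} just misses M[1]. By the sparsification
lemma \cite{IPZ} we may assume that the queries to Log-$d$-SAT have $O(m)$
clauses. Their sketches then have $O(m\log m)$ bits, which forces us to take
$m=\Theta(v/\log v)$. So an adaptive reduction from Clique to M[1] would solve
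Max-$d$-SAT in time $2^{v-\Omega(v/\log v)}$ for every $d$. This does not
contradict the Max-SAT hypothesis.

\section{Conclusions and Open Problems}

We have shown, under complexity assumptions, that problems whose instances have
very short descriptions cannot be W[1]-hard, however difficult they are to
solve. This separates M[1] from W[1], and it shows that W[1]-hardness cannot
mark the limits of meta-theorems for vertex cover and neighborhood diversity.
Hardness proofs for these parameters need either additional input, such as
lists or weights, or a different starting point.

The main remaining problem is to exclude fully adaptive reductions from Clique
to M[1]. It would also be good to replace the average-case assumption in
Theorem~\ref{thm:tt} by a worst-case one, and to weaken AMETH to NETH in
Theorem~\ref{thm:disj}. Finally, our results leave room for a graph problem
that is M[1]-hard when parameterized by vertex cover. To construct one, it
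appears necessary to describe sparse formulas on $m$ variables with $O(m)$ bits
instead of $O(m\log m)$, which is the same logarithmic gap that we met at the
end of Section~\ref{sec:nd}.

\end{document}
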